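\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tcyc}{T_{cyc,m}}

\title{Maximally symmetric $1$-generic tensors via quadratic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetry group; Coppersmith-Winograd tensor; Alternative algebras; Bilinear forms}
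\subjclass[2020]{15A69, 17D05, 14L30}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification, due to Conner, Gesmundo, Landsberg and Ventura, of the $1$-generic tensors in $\BC^m\ot\BC^m\ot\BC^m$ whose symmetry group has dimension at least $\binom{m+1}2$. The proof also corrects the statement: for every even $m$, one tensor is missing from their list. The long calculation in the original argument is replaced by a dichotomy. Either the tensor has a degeneration that settles the question at once, or it is the multiplication of a quadratic alternative algebra, whose derivations are easy to count. The result holds for all $m\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

The orbits of $GL_m^{\times3}$ in $\BC^m\ot\BC^m\ot\BC^m$ admit no reasonable classification when $m$ is large. One can still try to list the smallest orbits subject to a nondegeneracy condition, that is, the tensors with the most symmetry. Conner, Gesmundo, Landsberg and Ventura \cite{CGLV} took up this question for binding and for $1$-generic tensors, and Holtrup and Zuiddam \cite{HZ} recently answered it for concise tensors. The $1$-generic case is the main theorem of \cite{CGLV} and is the subject of this paper. The only earlier proof we know of is the original one.

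\subsection*{Motivation from matrix multiplication complexity}
The big Coppersmith-Winograd tensor \cite{CW}, the standard input to Strassen's laser method, is $1$-generic and has a symmetry group of dimension $\binom{m+1}2$. The search for other inputs led the authors of \cite{CGLV} to ask which $1$-generic tensors are at least as symmetric.

\subsection*{$1$-generic tensors}
Let $A,B,C$ be complex vector spaces of dimension $m$. We view $T\in A\ot B\ot C$ as a bilinear map $A^*\times B^*\to C$, or as a trilinear form. An element of $A^*$, $B^*$ or $C^*$ is \emph{regular} if its contraction with $T$ is a matrix of rank $m$. The tensor is \emph{$1$-generic} if all three spaces contain regular elements. The non-regular elements then form a hypersurface in each of them.

\subsection*{Notations and conventions}
Fix bases $a_i,b_i,c_i$ of $A,B,C$, with dual bases $\alpha^i,\beta^i,\gamma^i$. Two tensors are \emph{isomorphic} if they lie in the same $GL(A)\times GL(B)\times GL(C)$-orbit. We write $\tilde G_T$ for the stabilizer of $T$. The \emph{symmetry group} $G_T$ is the quotient of $\tilde G_T$ by the two-dimensional group of scalar triples $(\lambda,\mu,\nu)$ with $\lambda\mu\nu=1$. Algebras are unital but need not be associative, $L_x$ denotes left multiplication by $x$, and $\langle\ \rangle$ denotes linear span. We put $k=m-2$.

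\subsection*{Main Theorem}
As in \cite{CGLV}, a \emph{skeletal} tensor is one of the form
\[
S_\cB=a_1\ot b_1\ot c_m+a_1\ot b_m\ot c_1+a_m\ot b_1\ot c_1+\sum_{\rho=2}^{m-1}(a_1\ot b_\rho+a_\rho\ot b_1)\ot c_\rho+\cB\ot c_1,
\]
where $\cB\in\langle a_2,\dots,a_{m-1}\rangle\ot\langle b_2,\dots,b_{m-1}\rangle$ has rank $k$. Put
\[
r=\lfloor m/2\rfloor-1,\qquad \Lambda_r=\sum_{i=2}^{r+1}(a_i\ot b_{i+r}-a_{i+r}\ot b_i).
\]
We need one further tensor. For $m$ even, let $(N,\omega)$ be a symplectic space of dimension $m-4$. Write $x=(x_1,x_2,x_3,x_4,\bar x)\in\BC^4\op N$, and similarly for $y$ and $w$. Define the trilinear form
\begin{equation}\label{cyc}
\begin{aligned}
\Tcyc(x,y,w)={}&x_1\bigl(\omega(\bar y,\bar w)+y_2w_3+y_4w_2\bigr)+y_1\bigl(\omega(\bar w,\bar x)+w_2x_3+w_4x_2\bigr)\\
&+w_1\bigl(\omega(\bar x,\bar y)+x_2y_3+x_4y_2\bigr).
\end{aligned}
\end{equation}

\begin{theorem}\label{main}
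Let $m\geq5$ and let $T\in A\ot B\ot C$ be $1$-generic. Then $\dim G_T<\frac{m^2}2+\frac m2$, unless $T$ is isomorphic to one of the following:
\begin{enumerate}[\rm(i)]
\item $T_{skewCW,m-2}=S_\cB$ with $\cB=\Lambda_r$, for $m$ even;
\item $T_{CW,m-2}=S_\cB$ with $\cB=\sum_{\rho=2}^{m-1}a_\rho\ot b_\rho$, for any $m$;
\item $T_{s+skewCW,m-2}=S_\cB$ with $\cB=\Lambda_r+a_{m-1}\ot b_{m-1}$, for $m$ even;
\item $T_{s\op skewCW,m-2}=S_\cB$ with $\cB=\Lambda_r+a_{m-1}\ot b_{m-1}$, for $m$ odd;
\item $\Tcyc$, for $m$ even.
\end{enumerate}
These tensors are $1$-generic and pairwise non-isomorphic. The symmetry group has dimension $\frac{m^2}2+\frac{3m}2-2$ in case {\rm(i)}, and dimension $\frac{m^2}2+\frac m2$ in the other cases.
\end{theorem}

Up to misprints in its indices, \cite[Theorem 1.1]{CGLV} is this statement for $m\geq7$ with case (v) omitted. \emph{In that form it is false for every even $m\geq 8$.} Proposition \ref{cycprop} shows this by a direct check that is independent of the rest of the proof. We are not aware of an earlier mention of the omission. Everything else in their theorem is contained in Theorem \ref{main}: the whole statement for odd $m$, the dimensions in (i)--(iv), the uniqueness of the maximizer for even $m$, and the gap of $m-2$ below it.

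From \cite{CGLV} we keep the idea of degenerating $T$ to a skeletal tensor $S_\cB$. This settles the problem unless $\cB$ is skew-symmetric. That case is treated in \cite[\S6]{CGLV} by an eleven-step elimination in the linear system defining the Lie algebra of $G_T$, using decompositions of $\fsp$-modules.

The new point is that $\cB$ depends on a choice, and \emph{one may vary the choice}. If any choice gives a form that is not skew-symmetric, we are done. If none does, then $T$ is the multiplication of an algebra satisfying
\[
x^2\in\langle1,x\rangle,\qquad x(xy)=x^2y,\qquad (yx)x=yx^2,
\]
that is, a \emph{quadratic alternative} algebra. Two short dimension counts then finish the proof, and the second one produces $\Tcyc$.

The passage from tensors to unital algebras is taken from Bl\"aser and Lysikov \cite{BL}. For commutative associative algebras, the degeneration of \S\ref{partone} is also in Hoyois, Jelisiejew, Nardin and Yakerson \cite{HJNY}. Quadratic alternative algebras have a structure theory \cite{KS,El}, of which we use only the idea of the classical Peirce decomposition \cite[Ch.~III]{Sch}. All of these ingredients are proved below in the form we need.

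\subsection*{Nondegenerate bilinear forms}
For a bilinear form $\cB$ on a space $M$, let
\[
\fh_\cB=\{X\in\mathfrak{gl}(M)\mid \cB(Xx,y)+\cB(x,Xy)=0\text{ for all }x,y\}.
\]
Its dimension can be computed from canonical forms \cite{DD}. We need only the following version of \cite[Lemma 1.2]{CGLV}, which we derive from a single inequality.

\begin{lemma}\label{forms}
Let $\cB$ be a nondegenerate bilinear form on a space $M$ of dimension $k\geq3$, and suppose $\cB$ is not skew-symmetric. Then $\dim\fh_\cB\leq\binom k2$. Equality holds if and only if $\cB$ is symmetric or its symmetric part has rank one. Up to congruence, these are the forms in Theorem \ref{main}{\rm(ii)--(iv)}.
\end{lemma}

\subsection*{Overview}
In \S\ref{algebras} we attach algebras and bilinear forms to a $1$-generic tensor. In \S\ref{first} we study the symmetries of the tensors in the theorem, and in \S\ref{formproof} we prove Lemma \ref{forms}. Theorem \ref{main} is proved in \S\ref{partone} and \S\ref{skew}.

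\section{The symmetry group of a tensor and its algebras}\label{algebras}

Let $T$ be $1$-generic, and let $\alpha\in A^*$ and $\beta\in B^*$ be regular. The rule
\[
T(\alpha',\beta)\cdot T(\alpha,\beta')=T(\alpha',\beta')\qquad(\alpha'\in A^*,\ \beta'\in B^*)
\]
makes $C$ into an algebra $R=R_{\alpha,\beta}$ with unit $1=T(\alpha,\beta)$. If we identify $A^*$ and $B^*$ with $C$ through $T(\cdot,\beta)$ and $T(\alpha,\cdot)$, then $T$ becomes the multiplication of $R$. An element $\gamma\in C^*=R^*$ is regular exactly when the form $(x,y)\mapsto\gamma(xy)$ is nondegenerate.

The next lemma is standard; compare \cite[\S3]{BL}.

\begin{lemma}\label{der}
We have $\dim G_T\leq 2m-2+\dim\Der(R)$. If $R$ is associative, then equality holds, and all the algebras $R_{\alpha',\beta'}$ are isomorphic to $R$.
\end{lemma}

\begin{proof}
The group $\tilde G_T$ is identified with the group of triples $(g_1,g_2,g_3)\in GL(R)^{\times3}$ such that $g_1(x)g_2(y)=g_3(xy)$. It acts on $R\times R$ through $(g_1,g_2)$. A triple that fixes $(1,1)$ has $g_1=g_3=g_2$, so the stabilizer of this point is $\Aut(R)$, whose Lie algebra is $\Der(R)$. The orbit has dimension at most $2m$, which gives the inequality.

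If $R$ is associative, the regular elements of $A^*$ and $B^*$ are its units. The triples $(x\mapsto ax,\ y\mapsto yb,\ w\mapsto awb)$, with $a,b$ units, show that $\tilde G_T$ is transitive on pairs of regular elements. Both remaining claims follow.
\end{proof}

\begin{definition}
A triple $(\alpha,\beta,\gamma)$ of regular elements is \emph{admissible} if $\gamma(1)=0$ in $R_{\alpha,\beta}$. The \emph{form of the triple} is the bilinear form $\cB(x,y)=\gamma(xy)$ on the $k$-dimensional space $\ker\gamma/\langle1\rangle$.
\end{definition}

For the nondegenerate form $\gamma(xy)$ on $R$, the left and right orthogonals of $1$ both equal $\ker\gamma$. Hence $\cB$ is well defined and nondegenerate.

\begin{lemma}\label{exist}
Let $\alpha$ be regular. Every $\beta$ in a dense open subset of $B^*$ belongs to an admissible triple $(\alpha,\beta,\gamma)$.
\end{lemma}

\begin{proof}
The hypersurface of non-regular elements of $C^*$ contains only finitely many hyperplanes. Since $\beta\mapsto T(\alpha,\beta)$ is an isomorphism, for general $\beta$ the hyperplane $T(\alpha,\beta)^\perp$ is not one of them.
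\end{proof}

\section{Symmetry groups of the exceptional tensors}\label{first}

\subsection{Skeletal tensors}
Given a nondegenerate form $\cB$ on a $k$-dimensional space $M$, define the algebra
\[
R_\cB=\langle1\rangle\op M\op\langle z\rangle,\qquad xy=\cB(x,y)z,\quad xz=zx=z^2=0\quad(x,y\in M).
\]
It is associative and local. Its multiplication is $S_\cB$: identify $\alpha^1,\beta^1,c_m$ with $1$, identify $\alpha^m,\beta^m,c_1$ with $z$, and identify $\alpha^\rho,\beta^\rho,c_\rho$ with the $\rho$-th vector of a basis of $M$ indexed by $2,\dots,m-1$. In particular, congruent forms give isomorphic tensors. The elements $\alpha^1,\beta^1,\gamma^1$ are regular, so $S_\cB$ is $1$-generic.

\begin{proposition}[cf.\ {\cite[\S5]{CGLV}}]\label{skel}
$\dim G_{S_\cB}=3m-3+\dim\fh_\cB$.
\end{proposition}

\begin{proof}
An automorphism of $R_\cB$ preserves the radical $M\op\langle z\rangle$ and its square $\langle z\rangle$. So the automorphisms are the maps given by $x\mapsto gx+\psi(x)z$ on $M$ and $z\mapsto cz$, where $\psi\in M^*$, $c\in\BC^*$ and $\cB(gx,gy)=c\,\cB(x,y)$. Every $c$ occurs, since $g$ may be a scalar. Thus $\dim\Aut(R_\cB)=k+1+\dim\fh_\cB$, and Lemma \ref{der} applies.
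\end{proof}

We will use the identity
\begin{equation}\label{threshold}
3m-3+\binom k2=\binom{m+1}2 .
\end{equation}

\subsection{The additional tensor}

\begin{proposition}\label{cycprop}
Let $m\geq6$ be even. Then $\Tcyc$ is $1$-generic, is not isomorphic to a skeletal tensor, and has $\dim G_{\Tcyc}\geq\binom{m+1}2$.
\end{proposition}

\begin{proof}
At $x=(1,1,0,0,0)$, the form \eqref{cyc} becomes $\omega(\bar y,\bar w)+y_2w_3+y_4w_2+y_1w_4+y_3w_1$, which is nondegenerate. Since \eqref{cyc} is invariant under the cyclic shift $x\to y\to w\to x$, it is $1$-generic.

The variable $w_3$ occurs only in $x_1y_2w_3$, and $w_4$ only in $x_2y_1w_4$. So the non-regular $x$ include both hyperplanes $x_1=0$ and $x_2=0$. For $S_\cB$, the non-regular elements of $A^*$ are the non-units of $R_\cB$, and these form a single hyperplane. Hence $\Tcyc$ is not skeletal.

The following linear vector fields annihilate \eqref{cyc}. Here $v\in N$, and variables not mentioned are unchanged.
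\[
\begin{array}{ll|c}
&\text{vector fields}&\text{dimension}\\ \hline
\text{(a)}&\fsp(N),\text{ acting simultaneously on }\bar x,\bar y,\bar w&\binom{m-3}2\\
\text{(b)}&\text{rescalings}&6\\
\text{(c)}&\delta\bar x=x_1v,\quad\delta\bar y=y_1v,\quad\delta\bar w=w_1v&m-4\\
\text{(d)}&\delta\bar x=x_2v,\quad\delta w_4=-\omega(\bar w,v),\quad\delta y_3=-\omega(v,\bar y),\text{ and cyclic shifts}&3(m-4)\\
\text{(e)}&\delta x_3=x_1,\quad\delta y_4=-y_1,\text{ and cyclic shifts}&3\\
\text{(f)}&\delta x_3=x_2,\quad\delta w_4=-w_2,\text{ and cyclic shifts}&3
\end{array}
\]
In (b), the weights of $\bar x,\bar y,\bar w,x_2,y_2,w_2$ are arbitrary. They determine the weights of $x_1,y_1,w_1$, and then those of the six remaining variables, each of which occurs in just one monomial. In (c), the six resulting terms cancel in pairs because $\omega$ is skew-symmetric. In (d)--(f), the terms cancel in pairs on substitution.

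These fields are linearly independent. Indeed, the families (c)--(f) and their shifts involve disjoint sets of matrix entries, which are not used by (a) or (b); and on the copies of $N$, (a) is traceless while (b) is scalar. Therefore
\[
\dim\tilde G_{\Tcyc}\geq\binom{m-3}2+4(m-4)+12=\binom{m+1}2+2.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{forms}}\label{formproof}

Write $\cB=Q+\Lambda$ with $Q$ symmetric and $\Lambda$ skew-symmetric. Let $K=\ker Q$, and let $\rho\geq1$ be the rank of $Q$. Every $X\in\fh_\cB$ annihilates both $Q$ and $\Lambda$, so there is a natural map $\fh_\cB\to\fso(M/K,Q)$.

If $X$ is in its kernel, then $XM\subset K$, so the form $\cB(Xx,y)=\Lambda(Xx,y)$ is symmetric. This form determines $X$. It vanishes whenever $y$ lies in the subspace $\{y\mid\cB(K,y)=0\}$, which has codimension $k-\rho$. Hence
\[
\dim\fh_\cB\leq\binom\rho2+\binom{k-\rho+1}2=\binom k2-(\rho-1)(k-\rho).
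\]
This proves the bound, and shows that equality requires $\rho=k$ or $\rho=1$.

If $\rho=k$, equality means that all of $\fso(Q)$ annihilates $\Lambda$. Since $k\geq3$, this happens exactly when $\Lambda=0$, which is case (ii).

If $\rho=1$, write $Q=\ell^2$. Nondegeneracy gives $\ker\Lambda\cap\ker\ell=0$, so $\dim\ker\Lambda\leq1$.
\begin{itemize}
\item If $k$ is even, $\Lambda$ is nondegenerate, and $Sp(\Lambda)$ is transitive on nonzero linear forms. So $\cB$ is congruent to the form in (iii), and $\dim\fh_\cB=\binom{k+1}2-k=\binom k2$.
\item If $k$ is odd, $M=\ker\Lambda\op\ker\ell$. So $\cB$ is congruent to the form in (iv), and $\fh_\cB$ contains $\fsp(\ker\ell)$, which has dimension $\binom k2$.\qed
\end{itemize}

\section{Proof of Theorem \ref{main}, part one}\label{partone}

Proposition \ref{skel}, Lemma \ref{forms} and \eqref{threshold} give the stated dimensions in cases (ii)--(iv). In case (i), $\fh_\cB=\fsp_k$, and the dimension is $3m-3+\binom{m-1}2=\frac{m^2}2+\frac{3m}2-2$.

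The tensors are pairwise non-isomorphic. Case (i) is distinguished from (ii)--(iv) by this dimension, and (v) from all the others by Proposition \ref{cycprop}. Finally, $R_\cB$ is commutative in case (ii) but not in (iii) or (iv), so these are distinguished by the last claim of Lemma \ref{der}.

From now on, $T$ is an arbitrary $1$-generic tensor.

\begin{proposition}[cf.\ {\cite[\S5]{CGLV}}, \cite{HJNY}]\label{degen}
Let $\cB$ be the form of any admissible triple. Then $\dim G_T\leq\dim G_{S_\cB}$, with equality only if $T$ is isomorphic to $S_\cB$.
\end{proposition}

\begin{proof}
Write $R=\langle1\rangle\op M\op\langle z\rangle$ with $\ker\gamma=\langle1\rangle\op M$ and $\gamma(z)=1$. Let $g_t$ act on the three summands by $1,t,t^2$, and consider the product $g_t^{-1}(g_tx\cdot g_ty)$. It has unit $1$ for all $t\neq0$. On $M\op\langle z\rangle$, its component $M\times M\to\langle z\rangle$ equals $\gamma(xy)z$, and every other component is multiplied by a positive power of $t$. So its limit as $t\to0$ is the product of $R_\cB$.

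Thus $S_\cB$ lies in the closure of the orbit of $T$. The claim follows because orbits in the boundary of an orbit have smaller dimension.
\end{proof}

Admissible triples exist by Lemma \ref{exist}. Suppose that one of them has a form $\cB$ that is not skew-symmetric. Then
\[
\dim G_T\leq3m-3+\dim\fh_\cB\leq\binom{m+1}2,
\]
and equality throughout forces $T$ to be one of (ii)--(iv). It remains to treat the tensors for which
\begin{equation}\label{star}
\text{the form of every admissible triple is skew-symmetric.}\tag{$*$}
\end{equation}

\section{End of proof of Theorem \ref{main}: the skew-symmetric case}\label{skew}

Assume \eqref{star}. Then $m$ is even, so $m\geq6$.

\subsection{Outline}
Step 1 shows that $T$ is the multiplication of a quadratic alternative algebra. Step 2 treats the case in which every left multiplication has a single eigenvalue, and yields $T_{skewCW,m-2}$. Step 3 treats the opposite case, and yields $\Tcyc$.

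\subsection{Step 1: the algebra is quadratic and alternative}
Let $R=R_{\alpha,\beta}$, where $(\alpha,\beta)$ is part of an admissible triple. The set
\[
Z=\{(x,\gamma)\in R\times R^*\mid\gamma(1)=\gamma(x)=0\}
\]
is a quadric of rank $2(m-1)$ in $R\times1^\perp$, and so is irreducible. The points with $\gamma$ regular form a nonempty open subset of $Z$, on which $\gamma(x^2)=0$ by \eqref{star}. Hence $\gamma(x^2)=0$ on all of $Z$, which says that
\begin{equation}\label{quad}
x^2\in\langle1,x\rangle\qquad\text{for all }x\in R.
\end{equation}

\begin{lemma}\label{minpoly}
Every left or right multiplication in $R$ has minimal polynomial of degree at most two.
\end{lemma}

\begin{proof}
The left multiplications in $R$ are the operators $L=T(\alpha',\cdot)\circ T(\alpha,\cdot)^{-1}$ on $C$, for $\alpha'\in A^*$. This expression does not involve $\beta$. For every regular $\beta'$, the operator $L$ is left multiplication by $x=T(\alpha',\beta')$ in $R_{\alpha,\beta'}$. If $c=T(\alpha,\beta')$ is the unit of that algebra, then $x=Lc$ and $x^2=L^2c$.

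By Lemma \ref{exist}, \eqref{quad} holds in $R_{\alpha,\beta'}$ for general $\beta'$. So $c,Lc,L^2c$ are linearly dependent for general $c\in C$, hence for all $c$. Some vector has the minimal polynomial of $L$ as its annihilator, so that polynomial has degree at most two.

Exchanging $A$ and $B$ replaces the algebras by their opposites and preserves \eqref{star}. This gives the claim for right multiplications.
\end{proof}

If $L_x^2=sL_x+t\,\Id$, then evaluating at $1$ gives $x^2=sx+t1$, and so $L_x^2=L_{x^2}$. The same holds on the right. Polarizing, we obtain
\begin{equation}\label{alt}
x(yw)+y(xw)=(xy+yx)w,\qquad (wx)y+(wy)x=w(xy+yx).
\end{equation}

\subsection{Step 2: a single eigenvalue}

\begin{proposition}\label{local}
If every $L_x$ has a single eigenvalue, then either $T$ is isomorphic to $T_{skewCW,m-2}$, or $\dim G_T<\binom{m+1}2$.
\end{proposition}

\begin{proof}
Let $I=\{x\mid\operatorname{tr}L_x=0\}$, so that $R=\langle1\rangle\op I$. By Lemma \ref{minpoly}, $L_x^2=0$ for $x\in I$. Hence these operators anticommute, and $xy=-yx$ on $I$. Any product of $m$ of them vanishes, so $IR\neq R$. Since $IR$ contains the hyperplane $I$, we get $IR=I$.

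Fix a regular $\gamma$ with $\gamma(1)=0$. The skew-symmetric form $\omega(x,y)=\gamma(xy)$ on $I$ is nondegenerate on $M=I\cap\ker\gamma\cong\ker\gamma/\langle1\rangle$. So its kernel is a line $\langle z\rangle$ complementary to $M$, and we normalize $\gamma(z)=1$. The trilinear form
\[
\varphi(x,y,w)=\omega(x,yw)=\gamma(x(yw))
\]
on $I$ is alternating, because it vanishes when $x=y$ and when $y=w$.

If $\varphi=0$, then for $y,w\in I$ we have $yw\in\langle z\rangle$, that is, $yw=\omega(y,w)z$. Thus $R=R_{\omega|_M}$, and $T$ is isomorphic to $T_{skewCW,m-2}$.

Otherwise choose $x_1,x_2,x_3\in I$ with $\varphi(x_1,x_2,x_3)=1$, and put $y_1=x_2x_3$, $y_2=x_3x_1$, $y_3=x_1x_2$. Then $\omega(x_i,y_j)=\delta_{ij}$. Since $x_3y_1=-x_3(x_3x_2)=0$, we also have
\[
\omega(y_1,y_2)=\varphi(y_1,x_3,x_1)=-\varphi(x_1,x_3,y_1)=0,
\]
and by cyclic symmetry all $\omega(y_i,y_j)$ vanish. The Gram matrix of these six vectors is therefore invertible. They are independent modulo $z$, and $k\geq6$.

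Let $\fd=\{D\in\Der(R)\mid\gamma\circ D=0\}$. It has codimension at most $m-1$ in $\Der(R)$, since $D1=0$. Let $D\in\fd$. As $L_{Dx}=[D,L_x]$ is traceless, $D(R)\subset M$. The form $\omega(Dx,y)$ on $I$ is symmetric, because $\gamma(D(xy))=0$, and it determines $D$. We now count successively.
\begin{itemize}
\item $Dx_1$ lies in $M$, which has dimension $k$.
\item If $Dx_1=0$, then $Dx_2\in M$ is orthogonal to $x_1$. This leaves $k-1$ dimensions.
\item If also $Dx_2=0$, then $Dy_3=0$, so $Dx_3\in M$ is orthogonal to $x_1,x_2,y_3$. This leaves $k-3$ dimensions.
\item If also $Dx_3=0$, then the kernel of $\omega(Dx,y)$ contains $z$ and all six vectors. So it is a symmetric form on a space of dimension $k-6$.
\end{itemize}
Hence
\[
\dim\fd\leq3k-4+\binom{k-5}2=\binom k2-(2k-11)<\binom k2 .
\]
Lemma \ref{der} and \eqref{threshold} give $\dim G_T\leq3m-3+\dim\fd<\binom{m+1}2$.
\end{proof}

\subsection{Step 3: two eigenvalues}

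\begin{proposition}\label{split}
If some $L_x$ has two distinct eigenvalues, then $\dim G_T\leq\binom{m+1}2$. Up to isomorphism, at most one such $T$ attains equality.
\end{proposition}

\begin{proof}
Having two distinct eigenvalues is an open condition on $x$. Since $Z$ is irreducible and projects onto $R$, there is $(x,\gamma)\in Z$ with $\gamma$ regular and $x$ satisfying this condition. By Lemma \ref{minpoly}, some $h\in\langle1,x\rangle$ has $h^2=1$ and $h\neq\pm1$. Then $e=\frac12(1+h)$ and $f=\frac12(1-h)$ are nonzero orthogonal idempotents, and $\gamma(e)=\gamma(f)=0$.

\smallskip\noindent\emph{The Peirce decomposition.}
By \eqref{alt}, left and right multiplication by $h$ are involutions. They commute, because $h(xh)+x=(hx+xh)h=(hx)h+x$. Let $R_{\pm\pm}$ be their joint eigenspaces, with the first sign referring to left multiplication.

We claim that $R_{++}=\langle e\rangle$. If $x\in R_{++}$ is not a multiple of $e$, then $1,x,f$ are independent and $xf=fx=0$. By \eqref{quad}, the element $x^2+f=(x\pm f)^2$ lies in $\langle1,x+f\rangle\cap\langle1,x-f\rangle=\langle1\rangle$. This gives $f\in\langle1,x\rangle$, a contradiction. Likewise $R_{--}=\langle f\rangle$. With $U=R_{+-}$ and $V=R_{-+}$, we have
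\[
R=\langle e,f\rangle\op U\op V,\qquad eu=u=uf,\quad fv=v=ve\qquad(u\in U,\ v\in V).
\]
The space $U\op V$ consists of the elements that anticommute with $h$. For $x,y$ in it, \eqref{alt} gives $h(xy)=-x(hy)$ and $(xy)h=-(xh)y$. Therefore
\begin{equation}\label{peirce}
UU\subset V,\qquad VV\subset U,\qquad UV\subset\langle e\rangle,\qquad VU\subset\langle f\rangle .
\end{equation}
Together with \eqref{quad}, this shows that $u^2=v^2=0$ for all $u\in U$ and $v\in V$.

\smallskip\noindent\emph{The bound.}
Put $U_0=U\cap\ker\gamma$ and $V_0=V\cap\ker\gamma$, of dimensions $p$ and $q$. For the nondegenerate form $\gamma(xy)$, the plane $\langle e,f\rangle$ is totally isotropic, and its left and right orthogonals both equal $\langle e,f\rangle\op U_0\op V_0$. Hence $p+q=m-4$, the subspaces $U_0\subset U$ and $V_0\subset V$ are hyperplanes, and the form is nondegenerate on $U_0\op V_0$. By \eqref{peirce}, it is there the orthogonal sum of symplectic forms on $U_0$ and on $V_0$.

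Let $D\in\Der(R)$. Again we count successively.
\begin{itemize}
\item Since $h^2=1$, the element $Dh$ anticommutes with $h$. So it lies in $U\op V$, which has dimension $m-2$.
\item If $Dh=0$, then the linear form $\gamma\circ D$ vanishes on $\langle e,f\rangle$. This leaves $m-2$ dimensions.
\item If also $\gamma\circ D=0$, then $D$ maps $U$ into $U_0$ and $V$ into $V_0$, and it restricts to an element of $\fsp(U_0)\op\fsp(V_0)$. This restriction determines $D$. Indeed, if $D$ kills $U_0$, then $\gamma((Du)u')=-\gamma(u(Du'))=0$ for all $u\in U$ and $u'\in U_0$, so $D$ kills $U$. The same holds for $V$.
\end{itemize}
By Lemma \ref{der},
\[
\dim G_T\leq(2m-2)+2(m-2)+\binom{p+1}2+\binom{q+1}2=\binom{m+1}2-pq .
\]

\smallskip\noindent\emph{The case of equality.}
Suppose $\dim G_T=\binom{m+1}2$, so that $pq=0$. Replacing $h$ by $-h$ exchanges $U$ and $V$, so we may assume $q=0$. Then $V=\langle v\rangle$ with $\gamma(v)=1$ and $v^2=0$. On $U$ we have $uu'=\gamma(uu')v$, where $\gamma(uu')$ is a skew-symmetric form of rank $m-4$ on a space of dimension $m-3$. Such a form is unique up to congruence.

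It remains to find the products $uv=\mu(u)e$ and $vu=\nu(u)f$, where $\mu,\nu\in U^*$. The identity $u(vu')+v(uu')=(uv+vu)u'$ from \eqref{alt} reads
\[
\nu(u')\,u=\mu(u)\,u'\qquad\text{for all }u,u'\in U.
\]
Since $\dim U\geq2$, this forces $\mu=\nu=0$. The whole multiplication table of $R$ is now determined, and with it the isomorphism class of $T$.
\end{proof}

\subsection{Conclusion}
By \S\ref{partone} and Propositions \ref{local} and \ref{split}, a $1$-generic tensor with $\dim G_T\geq\binom{m+1}2$ is either one of (i)--(iv), or the unique tensor that may attain equality in Proposition \ref{split}. The latter can occur only for even $m$. For even $m$, Proposition \ref{cycprop} shows that $\Tcyc$ is $1$-generic, satisfies this inequality, and is not one of (i)--(iv). So $\Tcyc$ is that unique tensor, and $\dim G_{\Tcyc}=\binom{m+1}2$. This proves Theorem \ref{main}.\qed

\begin{remark}
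The proof shows that $\Tcyc$ satisfies \eqref{star}, so it degenerates to $T_{skewCW,m-2}$. The dimensions of the two symmetry groups differ by exactly $m-2$. The calculation in \cite[\S6]{CGLV} asserts that the difference is at least $m-1$ for every such degeneration, and this is where the tensor was lost.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} M. Bl\"aser and V. Lysikov, \emph{On degeneration of tensors and algebras}, MFCS 2016, LIPIcs vol.~58; arXiv:1606.04253.

\bibitem{CGLV} A. Conner, F. Gesmundo, J. M. Landsberg, and E. Ventura, \emph{Tensors with maximal symmetries}, arXiv:1909.09518.

\bibitem{CW} D. Coppersmith and S. Winograd, \emph{Matrix multiplication via arithmetic progressions}, J. Symbolic Comput. \textbf{9} (1990), 251--280.

\bibitem{DD} F. De Ter\'an and F. M. Dopico, \emph{The solution of the equation $XA+AX^T=0$ and its application to the theory of orbits}, Linear Algebra Appl. \textbf{434} (2011), 44--67.

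\bibitem{El} A. Elduque, \emph{Quadratic alternative algebras}, J. Math. Phys. \textbf{31} (1990), 1--5.

\bibitem{HZ} A. Holtrup and J. Zuiddam, \emph{Concise tensors with maximal symmetries}, arXiv:2609.17280.

\bibitem{HJNY} M. Hoyois, J. Jelisiejew, D. Nardin, and M. Yakerson, \emph{Hermitian K-theory via oriented Gorenstein algebras}, arXiv:2103.15474.

\bibitem{KS} R. A. Kunze and S. Scheinberg, \emph{Alternative algebras having scalar involutions}, Pacific J. Math. \textbf{124} (1986), no.~1.

\bibitem{Sch} R. D. Schafer, \emph{An introduction to nonassociative algebras}, Academic Press, 1966.

\end{thebibliography}

\end{document}
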